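\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\sA}{\mathsf A}
\newcommand{\sR}{\mathsf R}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf 1}
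\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Coupled mean-field forward-backward SDEs with jumps.\\ A necessary and sufficient condition for classical solutions of the associated integral-PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a coupled mean-field forward-backward stochastic differential equation (FBSDE) driven by a Brownian motion and a Poisson random measure of arbitrary $\sigma$-finite intensity. The drift and the driver depend on the whole solution $(X,Y,Z,H)$ and on its law. The noise coefficients depend on $(X,Y)$ and on its law, and may be degenerate and unbounded. The coefficients are only required to have, as bounded continuous functions, the derivatives which occur in the associated nonlocal quasi-linear integral-PDE, with a fourth moment condition on the gradient of the jump coefficient. We prove that this PDE has a classical solution on a given time interval if and only if the FBSDE satisfies an a priori Lipschitz estimate in $L^2$ there. The solution is then unique. This gives a blow-up criterion, and global classical solutions for decoupled and for monotone systems. Examples show that neither the order of differentiability nor the exponent four can be lowered, and that the equivalence is false when the volatility depends on $Z$.
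\end{abstract}

\section{Introduction}

Lions' derivative with respect to a probability measure (see \cite{CD}) makes it possible to associate with mean-field stochastic equations partial differential equations on the Wasserstein space. Buckdahn, Li, Peng and Rainer \cite{BLPR} split a McKean--Vlasov SDE into one equation for the population and one for a tagged particle, and obtained in this way the classical solution of a linear nonlocal PDE. Hao and Li \cite{HL} added jumps. Li \cite{Li} attached to this forward equation a backward one, whose driver depends on the joint law of the solution, and proved that the value function is the unique classical solution of a quasi-linear integral-PDE \cite[Theorem 9.2]{Li}. That theorem is our starting point. It concerns a decoupled system with a scalar backward component. Its coefficients are bounded and have Lipschitz second order derivatives, and the jump coefficient and its derivatives are dominated by $C(1\wedge|e|)$.

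Coupled systems have mostly been studied without jumps. Chassagneux, Crisan and Delarue \cite{CCD} constructed classical solutions in small time, for a bounded volatility and a dependence on the law of $(X,Y)$. They also showed that a Lipschitz bound for the lifted decoupling field allows one to continue them. Continuation by Lipschitz bounds is used as well by Gangbo, M\'esz\'aros, Mou and Zhang \cite{GMMZ} for mean field games, and by Bertucci, Lasry and Lions \cite{BLL} for a weaker notion of solution. Recently Mou, Zhang and Zhou \cite{MZZ} obtained $C^2$ solutions from $C^2$ coefficients. Their theorem is local in time, and concerns Brownian systems with common noise which depend on the conditional law of $X$.

In the presence of jumps, Liu and Zhang \cite{LZ} obtained classical solutions for a coupled system on a small time interval. They assume a finite intensity, exponential moments for the jump coefficient, and coefficients which involve neither $H$ nor any law other than that of $X$. Jakobsen and Rutkowski \cite{JR} treated mean field games with nonlocal diffusions under the Lasry--Lions condition. Feng and Garry \cite{FG} solved monotone FBSDEs with jumps which depend on the law of the whole solution; their theorems concern the stochastic system and not the PDE.

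Our objective is to determine exactly when the PDE has a classical solution. More precisely, we consider the system (\ref{mf}), in which $Y$ is multidimensional, the drift $b$ and the driver $f$ depend on $(X,Y,Z,H)$ and its law, and the noise coefficients $\sigma,\beta$ depend on $(X,Y)$ and its law. Our main result, Theorem \ref{main}, states that the integral-PDE (\ref{pde}) has a classical solution on $[\tau,T]$ \emph{if and only if} the solutions of the FBSDE satisfy
\[
\|Y_t-Y'_t\|_{L^2}\le \ell\,\|X_t-X'_t\|_{L^2},\qquad t\in[\tau,T],
\]
for some constant $\ell$. The coefficients may grow linearly, and their second order derivatives need only be bounded and continuous. No mixed derivative is used. The intensity is arbitrary, and the jumps need only a second moment, provided that the gradient of $\beta$ belongs to $L^4(\lambda)$. The estimate above always holds for decoupled systems, so that the theorem of \cite{Li} is recovered under weaker assumptions (Remark \ref{remLi}). It also holds for monotone systems, for which we obtain classical solutions on any horizon (Corollary \ref{global}).

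We then ask whether any assumption can be removed. The order of differentiability and the exponent $4$ are both optimal. The natural remaining statement is the same equivalence with $\sigma,\beta$ depending also on $(Z,H)$, and we show that it is false, even for smooth coefficients. We do not treat common noise, nor the unbounded measure derivatives allowed in \cite{CCD}.

The splitting and the form of the measure derivative come from \cite{BLPR,Li}. The reduction to finitely valued initial data is in the spirit of \cite{MZ}, and the step by step continuation follows \cite{De,CCD}. In our proof all derivatives are expressed through the inverses of two linear operators, which exist on a time interval whose length depends only on Lipschitz constants. Strong continuity of these inverses replaces the explicit moduli of continuity of \cite{Li}.

The paper is organized as follows. Section 2 introduces the function spaces and an It\^o formula. Section 3 solves the split FBSDEs in small time. Sections 4 and 5 deal with the first and the second order derivatives. Section 6 proves the main theorem, and Section 7 contains the examples. The It\^o formula is proved in Section 8 (the Appendix).

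\section{Preliminaries}

Let $(\Omega,\cF,P)$ be a complete probability space carrying a $k$-dimensional Brownian motion $B$ and an independent Poisson random measure $N$ on $\R_+\times K$. Here $K$ is a standard Borel space, and the intensity is $ds\,\lambda(de)$ with $\lambda$ $\sigma$-finite, possibly zero. The compensated measure is denoted by $N_\lambda$. Let $\cF_0$ be a $\sigma$-field which is independent of $(B,N)$ and carries a uniformly distributed random variable. We write $\mathbb F=(\cF_t)$ for the usual augmentation of the filtration generated by $\cF_0$, $B$ and $N$, and $\mathbb F^t$ for that generated by the increments of $B$ and $N$ after $t$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$. A tilde denotes an independent copy, and $\wt E$ the expectation with respect to it.

Put $\LL=\R^k\times L^2(\lambda)$. For a predictable process $\zeta=(Z,H)$ with values in $\LL^n$ we abbreviate
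\[
\int_t^s\zeta_r\,dM_r:=\int_t^sZ_r\,dB_r+\int_t^s\!\!\int_KH_r(e)\,N_\lambda(dr,de).
\]
Integrands which agree $ds\,dP$-a.e.\ are identified, and a predictable representative is always used. We therefore do not display left limits. In $\mathbb F$ and in $\mathbb F^t$, every square integrable martingale is such an integral plus its initial value (see \cite{TL}). For $p\ge2$, the Burkholder--Davis--Gundy inequality and Kunita's inequality \cite[Theorem 4.4.23]{Ap} give
\begin{equation}\label{bdg}
\begin{aligned}
C_p^{-1}E\Big(\int_t^T|\zeta_s|^2ds\Big)^{p/2}&\le E\sup_{s\le T}\Big|\int_t^s\zeta_r\,dM_r\Big|^p\\
&\le C_pE\Big(\int_t^T|\zeta_s|^2ds\Big)^{p/2}+C_pE\int_t^T\|H_s\|^p_{L^p(\lambda)}ds .
\end{aligned}
\end{equation}

For a separable Hilbert space $\mathbb U$, let $\cP_2(\mathbb U)$ be the space of probability measures with finite second moment, endowed with the Wasserstein metric $W_2$. Every convergent sequence in $\cP_2(\R^d)$ is the sequence of laws of a convergent sequence in $L^2(\cF_0;\R^d)$.

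\begin{definition}\label{class}
Let $I$ be a compact interval and $\mathbb U,\mathbb U'$ separable Hilbert spaces. A continuous map $\varphi:I\times\mathbb U\times\cP_2(\mathbb U)\to\mathbb U'$ is of class $\cC^2$ if the following two conditions hold.

{\rm(i)} There are linear operators $\partial_\mu\varphi(t,\theta,\nu,v):\mathbb U\to\mathbb U'$, $v\in\mathbb U$, such that for all square integrable $\mathbb U$-valued $\eta_0,\eta_1$, with $\eta_\rho=\eta_0+\rho(\eta_1-\eta_0)$,
\begin{equation}\label{lions}
\varphi(t,\theta,P_{\eta_1})-\varphi(t,\theta,P_{\eta_0})=\int_0^1E\big[\partial_\mu\varphi(t,\theta,P_{\eta_\rho},\eta_\rho)(\eta_1-\eta_0)\big]d\rho .
\end{equation}

{\rm(ii)} The Fr\'echet derivatives $\partial_\theta\varphi$, $\partial^2_\theta\varphi$, $\partial_v\partial_\mu\varphi$ exist. They and $\partial_\mu\varphi$ are bounded and jointly continuous.

\noindent If in addition $\partial_t\varphi$ exists and is continuous, $\varphi$ is of class $\cC^{1,2}$.
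\end{definition}

Formula (\ref{lions}) is the integrated form of Lions' derivative. A map of class $\cC^2$ is Lipschitz in $(\theta,\nu)$, but need not be bounded. For $\varphi:\R^d\times\cP_2(\R^d)\to\R^m$ we define the lifted Lipschitz constant
\[
\Lip(\varphi):=\sup\big\{\|\varphi(\xi,P_\xi)-\varphi(\xi',P_{\xi'})\|_2\big/\|\xi-\xi'\|_2:\ \xi\ne\xi'\in L^2(\cF_0;\R^d)\big\}.
\]
Since all joint laws are realized on $\cF_0$, the same bound holds for all square integrable $\xi,\xi'$.

\begin{lemma}\label{atoms}
Let $\varphi:\R^d\times\cP_2(\R^d)\to\R^m$ be continuous.

{\rm(i)} $|\varphi(v,\mu)-\varphi(v',\mu)|\le\Lip(\varphi)|v-v'|$ for all $v,v',\mu$.

{\rm(ii)} If $\varphi$ is of class $\cC^2$, then $\partial_\mu\varphi$ is uniquely determined by $\varphi$, and each $\partial_\mu\varphi(x,\mu,\cdot)$ is the derivative of a $C^2$ function on $\R^d$.
\end{lemma}

\begin{proof}
Let $\xi_\varepsilon$ have the law $(1-\varepsilon)\mu+\varepsilon\delta_v$ and be equal to $v$ on an event $A$ of probability $\varepsilon$. Let $\xi'_\varepsilon=v'$ on $A$ and $\xi'_\varepsilon=\xi_\varepsilon$ elsewhere. Keeping only the contribution of $A$ to the $L^2$ norm, we get
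$|\varphi(v,P_{\xi_\varepsilon})-\varphi(v',P_{\xi'_\varepsilon})|\le\Lip(\varphi)|v-v'|$. Letting $\varepsilon\to0$ proves (i). By (\ref{lions}),
\[
\frac{\varphi(x,P_{\xi'_\varepsilon})-\varphi(x,P_{\xi_\varepsilon})}{\varepsilon}\longrightarrow
I(v,v'):=\int_0^1\partial_\mu\varphi\big(x,\mu,v+\rho(v'-v)\big)(v'-v)\,d\rho ,
\]
which determines $\partial_\mu\varphi$. Now permute cyclically three masses $\varepsilon$ placed at $v_0,v_1,v_2$. The law does not change, so the same computation gives $I(v_0,v_1)+I(v_1,v_2)+I(v_2,v_0)=0$. Hence $\psi=I(0,\cdot)$ satisfies $\psi(v')-\psi(v)=I(v,v')$, and its derivative is $\partial_\mu\varphi(x,\mu,\cdot)$.
\end{proof}

Let $a\in\R^d$ and $S=(\sigma,\beta)\in\LL^d$, and let $\sigma_j$ be the columns of $\sigma$. For $\psi:\R^d\to\R^m$ and $p:\R^d\to\R^{m\times d}$ with bounded continuous derivatives, we set
\begin{align*}
\cD^S[\psi](x)&:=\big(\partial\psi(x)\sigma,\ \psi(x+\beta(\cdot))-\psi(x)\big)\in\LL^m,\\
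\Lambda^{a,S}[p](x)&:=p(x)a+\frac12\sum_{j=1}^k\partial p(x)(\sigma_j,\sigma_j)+\int_K\!\int_0^1\big(p(x+\rho\beta(e))-p(x)\big)\beta(e)\,d\rho\,\lambda(de).
\end{align*}
For $p=\partial\psi$ the last term is $\int_K(\psi(x+\beta)-\psi(x)-\partial\psi(x)\beta)\,d\lambda$, so that $\Lambda^{a,S}[\partial\psi]$ is the usual generator applied to $\psi$. In general this term equals $\int_K\int_0^1(1-\rho)\,\partial p(x+\rho\beta)(\beta,\beta)\,d\rho\,d\lambda$. Consequently, for $F$ of class $\cC^2$, the expressions
\begin{equation}\label{ops}
\cD^S[F(t,\cdot,\mu)](x),\qquad \Lambda^{a,S}[\partial_xF(t,\cdot,\mu)](x),\qquad \Lambda^{a,S}[\partial_\mu F(t,x,\mu,\cdot)](v)
\end{equation}
are jointly continuous in all their variables, including $(a,S)$. The first is bounded by $C|S|$, and the other two by $C(|a|+|S|^2)$.

\begin{theorem}[It\^o's formula]\label{ito}
Let $dX_s=a_sds+S_sdM_s$ and $dX'_s=a'_sds+S'_sdM_s$ be $\R^d$-valued, with square integrable initial values and $a,S,a',S'\in L^2(ds\,dP)$. Put $\mu_s=P_{X'_s}$. If $F$ is of class $\cC^{1,2}$, then
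\begin{align*}
dF(s,X_s,\mu_s)=\Big\{&\partial_tF(s,X_s,\mu_s)+\Lambda^{a_s,S_s}[\partial_xF(s,\cdot,\mu_s)](X_s)\\
&+\wt E\,\Lambda^{\wt a'_s,\wt S'_s}[\partial_\mu F(s,X_s,\mu_s,\cdot)](\wt X'_s)\Big\}ds+\cD^{S_s}[F(s,\cdot,\mu_s)](X_s)\,dM_s .
\end{align*}
\end{theorem}

This is a variant of \cite[Theorem 2.1]{Li} and of the formulas of \cite{GPW}. As the assumptions differ, we prove it in the Appendix.

\section{Mean-field FBSDEs with jumps}

Put $\HH=\R^d\times\R^m\times\LL^m$, with generic element $\theta=(x,y,\zeta)$. The coefficients are
\begin{gather*}
(b,f):[0,T]\times\HH\times\cP_2(\HH)\to\R^d\times\R^m,\qquad \Phi:\R^d\times\cP_2(\R^d)\to\R^m,\\
\Sigma=(\sigma,\beta):[0,T]\times\R^{d+m}\times\cP_2(\R^{d+m})\to\LL^d .
\end{gather*}
We also regard $\Sigma$ as a function on $[0,T]\times\HH\times\cP_2(\HH)$ which involves neither $\zeta$ nor its law.

\medskip\noindent{\bf Assumption (H3.1)} The coefficients are continuous and $\Phi$ is Lipschitz. There is $L\ge1$ such that $|\varphi(t,\theta,\nu)-\varphi(t,\theta',\nu')|\le L(|\theta-\theta'|+W_2(\nu,\nu'))$ for $\varphi=b,\Sigma,f$.

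\medskip For $\xi,\chi\in L^2(\cF_t;\R^d)$ we consider on $[t,T]$ the following two systems for $\Theta=(X,Y,\zeta)$, $\zeta=(Z,H)$:
\begin{equation}\label{mf}
\left\{\begin{aligned}
dX_s&=b(s,\Theta_s,P_{\Theta_s})ds+\Sigma(s,\Theta_s,P_{\Theta_s})dM_s,&X_t&=\xi,\\
dY_s&=-f(s,\Theta_s,P_{\Theta_s})ds+\zeta_sdM_s,&Y_T&=\Phi(X_T,P_{X_T}),
\end{aligned}\right.
\end{equation}
whose solution is denoted by $\Theta^{t,\xi}$, and
\begin{equation}\label{tag}
\left\{\begin{aligned}
dX_s&=b(s,\Theta_s,P_{\Theta^{t,\xi}_s})ds+\Sigma(s,\Theta_s,P_{\Theta^{t,\xi}_s})dM_s,&X_t&=\chi,\\
dY_s&=-f(s,\Theta_s,P_{\Theta^{t,\xi}_s})ds+\zeta_sdM_s,&Y_T&=\Phi(X_T,P_{X^{t,\xi}_T}),
\end{aligned}\right.
\end{equation}
whose solution is denoted by $\Theta^{t,\chi,\xi}$.

We need two spaces of processes on $[t,T]$, for $p\in\{2,4\}$. For $S=(\sigma,\beta)\in\LL^d$ put $|S|_{(2)}=|S|$ and $|S|_{(4)}=|S|+\|\beta\|_{L^4(\lambda)}$, and write $X^*=\sup_s|X_s|$.

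\begin{itemize}
\item $\cS^p$ is the space of triples $\Theta=(X,Y,\zeta)$, with $X,Y$ adapted and c\`adl\`ag and $\zeta$ predictable, for which $\|X^*\|_p$, $\|Y^*\|_p$ and $[\zeta]_p:=\|(\int_t^T|\zeta_s|^2ds)^{1/2}\|_p$ are finite.
\item $\cI^p$ is the space of quadruples $a=(a^b,a^\Sigma,a^f,a^\Phi)$, with $a^b,a^f$ progressive, $a^\Sigma$ predictable and $a^\Phi$ $\cF_T$-measurable, for which the following norms are finite:
\[
[a^b]=\Big\|\int_t^T\!|a^b_s|ds\Big\|_p,\quad [a^\Sigma]=\Big(E\!\int_t^T\!|a^\Sigma_s|_{(p)}^pds\Big)^{1/p},\quad [a^f]=\Big\|\int_t^T\!|a^f_s|ds\Big\|_p,\quad [a^\Phi]=\|a^\Phi\|_p .
\]
\end{itemize}
Solutions are always sought in $\cS^2$. For $a\in\cI^p$, martingale representation defines $\sR a=(X,Y,\zeta)$ by
\[
X_s=\int_t^sa^b_rdr+\int_t^sa^\Sigma_rdM_r,\qquad Y_s=a^\Phi+\int_s^Ta^f_rdr-\int_s^T\zeta_rdM_r .
\]
By (\ref{bdg}) and Doob's inequality, there is $c_0\ge1$, depending only on the dimensions, such that for $T-t\le1$ and $p\in\{2,4\}$,
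\begin{equation}\label{R}
\|X^*\|_p\le c_0([a^b]+[a^\Sigma]),\qquad \|Y^*\|_p+[\zeta]_p\le c_0([a^f]+[a^\Phi]).
\end{equation}
Given $\ell\ge\Lip(\Phi)$, we put
\[
\varepsilon_0=\frac1{4c_0(1+\ell)},\qquad \delta=\delta(L,\ell)=\Big(\frac{\varepsilon_0}{24c_0L}\Big)^4,\qquad
\nn{\Theta}_p=\|X^*\|_p+\varepsilon_0\big(\|Y^*\|_p+[\zeta]_p\big),
\]
and use $\nn\cdot_p$ as the norm of $\cS^p$.

\begin{lemma}\label{half}
Let $T-t\le\delta$, $\Xi=(X,Y,\zeta)\in\cS^p$ and $a\in\cI^p$. Suppose that $\|a^\Phi\|_p\le\ell\|X_T\|_p$ and
\[
|a^b_s|,\ |a^f_s|\le L\big(|\Xi_s|+\|\Xi_s\|_2\big),\qquad |a^\Sigma_s|_{(p)}\le L\big(|(X_s,Y_s)|+\|(X_s,Y_s)\|_2\big).
\]
Then $\nn{\sR a}_p\le\frac12\nn\Xi_p$.
\end{lemma}

\begin{proof}
Put $n=\|X^*\|_p+\|Y^*\|_p+[\zeta]_p\le\varepsilon_0^{-1}\nn\Xi_p$. By the Cauchy--Schwarz inequality in time, $[a^b]$ and $[a^f]$ are at most $2L\delta^{1/2}n$. Moreover $[a^\Sigma]\le2L\delta^{1/p}n$. By (\ref{R}),
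$\nn{\sR a}_p\le(6c_0L\delta^{1/4}\varepsilon_0^{-1}+\varepsilon_0c_0\ell)\nn\Xi_p\le\frac12\nn\Xi_p$.
\end{proof}

For $\Theta,\Theta'\in\cS^2$ we define the element
\[
\sA(\Theta;\Theta')=\big(b(\cdot,\Theta,P_{\Theta'}),\ \Sigma(\cdot,\Theta,P_{\Theta'}),\ f(\cdot,\Theta,P_{\Theta'}),\ \Phi(X_T,P_{X'_T})\big)
\]
of $\cI^2$, and we let $\iota\xi$ be the constant process $(\xi,0,0)$. Then (\ref{mf}) and (\ref{tag}) read
\[
\Theta=\iota\xi+\sR\sA(\Theta;\Theta),\qquad\qquad\Theta=\iota\chi+\sR\sA(\Theta;\Theta^{t,\xi}).
\]
By Lemmas \ref{half} and \ref{atoms}(i), both right-hand sides are $\frac12$-Lipschitz in $\Theta$ when $T-t\le\delta$. So both systems have a unique solution, which is Lipschitz in the initial data as an element of $\cS^2$. Clearly $\Theta^{t,\xi}=\Theta^{t,\xi,\xi}$.

\begin{proposition}\label{markov}
Assume {\rm(H3.1)} and $T\le\delta$. For $x\in\R^d$, the value $V(t,x,P_\xi):=Y^{t,x,\xi}_t$ is deterministic and depends on $\xi$ only through its law. With $\mu_s=P_{X^{t,\xi}_s}$ we have
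\begin{equation}\label{flow}
Y_s^{t,\chi,\xi}=V(s,X_s^{t,\chi,\xi},\mu_s)\quad P\text{-a.s.},\qquad s\in[t,T].
\end{equation}
\end{proposition}

\begin{proof}
For $\chi=x$, the data of (\ref{tag}) are deterministic and the contraction can be carried out in $\mathbb F^t$. Hence $\Theta^{t,x,\xi}$ is independent of $\cF_t$ and $Y_t^{t,x,\xi}$ is deterministic. The operator $\sR$ commutes with multiplication by $\one_A$ for $A\in\cF_t$. Therefore, for a finite partition $(A_i)\subset\cF_t$,
\begin{equation}\label{local}
\Theta^{t,\chi,\xi}=\sum_i\one_{A_i}\Theta^{t,x_i,\xi}\qquad\text{if }\chi=\sum_i\one_{A_i}x_i .
\end{equation}
Let $\xi,\xi'$ be finitely valued with the same law. By (\ref{local}), $\Theta^{t,\xi',\xi}$ has the same law as $\Theta^{t,\xi,\xi}$, so it solves (\ref{mf}) with initial value $\xi'$. Thus $\Theta^{t,\xi}$ and $\Theta^{t,\xi'}$ have the same law, and $\Theta^{t,x,\xi}=\Theta^{t,x,\xi'}$. For general $\xi,\xi'$ with the same law, we approximate them by $g_n(\xi),g_n(\xi')$ with the same finitely valued maps $g_n$.

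By (\ref{local}) and density, $Y_t^{t,\chi,\xi}=V(t,\chi,P_\xi)$ for all $\chi$. By uniqueness, the restriction of $\Theta^{t,\chi,\xi}$ to $[s,T]$ is the solution of (\ref{tag}) with the data $(s,X_s^{t,\chi,\xi},X_s^{t,\xi})$. This gives (\ref{flow}).
\end{proof}

To vary $t$ inside a fixed space, let $\xi\in L^2(\cF_0;\R^d)$. We extend $\Theta^{t,\xi}$ and $\Theta^{t,x,\xi}$ to $[0,t]$ by $(X_t,Y_t,0)$, which is $\cF_0$-measurable by (\ref{flow}). Let $\sA_t$ be $\sA$ with $b,\Sigma,f$ multiplied by $\one_{\{s>t\}}$. On $[0,T]$ we then have
\begin{equation}\label{fix}
\Theta^{t,\xi}=\iota\xi+\sR\sA_t(\Theta^{t,\xi};\Theta^{t,\xi}),\qquad\Theta^{t,x,\xi}=\iota x+\sR\sA_t(\Theta^{t,x,\xi};\Theta^{t,\xi}),
\end{equation}
and $V(t,x,P_\xi)=\pi\Theta^{t,x,\xi}$, where $\pi\Theta:=E[Y_0]$ is bounded and linear on $\cS^2$. The equations (\ref{fix}) are again $\frac12$-contractions, and $\sA_t(\Theta;\Theta')$ is continuous in $t$ by dominated convergence. Hence $\Theta^{t,\xi}$ and $\Theta^{t,x,\xi}$ are continuous in $(t,x,\xi)$ with values in $\cS^2$, and $V$ is continuous.

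\section{First order derivatives}

\noindent{\bf Assumption (H4.1)} The maps $b,\Sigma,f,\Phi$ are of class $\cC^2$. The derivative $\partial_{(x,y)}\beta$ is also bounded and continuous as a map with values in $L^4(\lambda)^{d\times(d+m)}$.

\medskip This implies (H3.1). We enlarge $L$ so that $|\partial_{(x,y)}\Sigma\,w|_{(4)}\le L|w|$ for all $w\in\R^{d+m}$. In this section and the next we assume (H4.1) and $T\le\delta(L,\ell)$, and we work on $[0,T]$ with $\xi\in L^2(\cF_0;\R^d)$. We stress that $\delta$ depends neither on second order derivatives nor on $\sup|\partial_\mu\Phi|$.

Let $\varphi$ run through the four coefficients. As in $\sA_t$, the first three are evaluated at time $s$ and multiplied by $\one_{\{s>t\}}$, and $\Phi$ is evaluated on the $X$-components at time $T$. We define four quadruples:
\begin{align*}
\sJ_t(\Theta;\Theta')\Xi&=\partial_\theta\varphi(\Theta,P_{\Theta'})\Xi,&
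\sQ_t(\Theta;\Theta';\Theta'')\Xi&=\wt E\big[\partial_\mu\varphi(\Theta,P_{\Theta'},\wt\Theta'')\wt\Xi\big],\\
\sJ^{(2)}_t(\Theta;\Theta')(\Xi,\Xi')&=\partial^2_\theta\varphi(\Theta,P_{\Theta'})(\Xi,\Xi'),&
\sQ^{(2)}_t(\Theta;\Theta';\Theta'')(\Xi,\Xi')&=\wt E\big[\partial_v\partial_\mu\varphi(\Theta,P_{\Theta'},\wt\Theta'')(\wt\Xi,\wt\Xi')\big].
\end{align*}

\begin{lemma}\label{cont}
Uniformly in $(t,\Theta,\Theta',\Theta'')\in[0,T]\times(\cS^2)^3$, these are bounded linear or bilinear maps
\[
\sJ_t:\cS^p\to\cI^p\ \ (p=2,4),\qquad\sQ_t:\cS^2\to\cI^2,\qquad\sJ^{(2)}_t,\ \sQ^{(2)}_t:\cS^4\times\cS^4\to\cI^2 .
\]
Their values are jointly continuous in $(t,\Theta,\Theta',\Theta'',\Xi,\Xi')$.
\end{lemma}

\begin{proof}
The derivatives of the coefficients are bounded, and $\wt E$ is a contraction for the norms of $\cI^2$. This gives the bounds for $\sJ_t$ and $\sQ_t$. For the $b$- and $f$-components of the bilinear maps we use
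\[
\Big\|\int_0^T|\Xi_s||\Xi'_s|ds\Big\|_2\le\Big\|\Big(\int_0^T|\Xi_s|^2ds\Big)^{1/2}\Big\|_4\Big\|\Big(\int_0^T|\Xi'_s|^2ds\Big)^{1/2}\Big\|_4 .
\]
The $\Sigma$- and $\Phi$-components involve only the $(X,Y)$-parts of $\Xi$ and $\Xi'$, whose suprema lie in $L^4$. Hence the product of these suprema lies in $L^2$.

In view of the uniform bounds, it suffices to prove continuity for fixed $\Xi,\Xi'$. Take a convergent sequence $(t_n,\Theta^n,\Theta'^n,\Theta''^n)$. Along a subsequence, the processes converge $ds\,dP$-a.e.\ and, for a.e.\ $s$, in $L^2(\Omega)$. Their $X$-components at time $T$ converge a.s.\ and in $L^2(\Omega)$. So the laws converge in $W_2$, and the derivatives of the coefficients converge boundedly a.e.\ on the product space. For $\partial_{(x,y)}\beta$ this holds in $L^4(\lambda)$ as well. Dominated convergence concludes the proof.
\end{proof}

For segments $\Theta_\rho=\Theta_0+\rho(\Theta_1-\Theta_0)$ and $\Theta'_\rho=\Theta'_0+\rho(\Theta'_1-\Theta'_0)$ in $\cS^2$, Definition \ref{class} gives
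\begin{equation}\label{mv}
\sA_t(\Theta_1;\Theta'_1)-\sA_t(\Theta_0;\Theta'_0)=\int_0^1\big\{\sJ_t(\Theta_\rho;\Theta'_\rho)(\Theta_1-\Theta_0)+\sQ_t(\Theta_\rho;\Theta'_\rho;\Theta'_\rho)(\Theta'_1-\Theta'_0)\big\}d\rho .
\end{equation}
We also have the operator norm bounds
\begin{equation}\label{norms}
\|\sR\sJ_t(\Theta;\Theta')\|\le\tfrac12\ \text{ on }\cS^2\text{ and on }\cS^4,\qquad
\|\sR\sJ_t(\Theta;\Theta)+\sR\sQ_t(\Theta;\Theta;\Theta)\|\le\tfrac12\ \text{ on }\cS^2 .
\end{equation}
The first follows from Lemmas \ref{half} and \ref{atoms}(i). The second operator is, by (\ref{mv}) and Lemma \ref{cont}, the directional derivative of the $\frac12$-Lipschitz map $\Theta\mapsto\sR\sA_t(\Theta;\Theta)$. We shall use repeatedly the following elementary fact about operators on a Banach space:
\begin{equation}\label{res}
\|\mathsf T_n\|\le\tfrac12,\quad\mathsf T_n\to\mathsf T\text{ strongly},\quad\Xi_n\to\Xi\quad\Longrightarrow\quad(I-\mathsf T_n)^{-1}\Xi_n\to(I-\mathsf T)^{-1}\Xi .
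\end{equation}

From now on we abbreviate $\Theta^\xi=\Theta^{t,\xi}$ and $\Theta^x=\Theta^{t,x,\xi}$. The superscript $u$ stands either for $\xi$ or for a point $x\in\R^d$, and
\[
\sJ^u=\sJ_t(\Theta^u;\Theta^\xi),\qquad\sQ^u=\sQ_t(\Theta^u;\Theta^\xi;\Theta^\xi).
\]

\begin{theorem}\label{dx}
For $w\in\R^d$ and $r\ne0$, the quotient $\Delta^x_rw:=r^{-1}(\Theta^{x+rw}-\Theta^x)$ belongs to $\cS^4$. As $r\to0$, it converges in $\cS^4$ to
\[
D^xw:=(I-\sR\sJ^x)^{-1}\iota w .
\]
This limit is bounded and continuous in $(t,x,\xi)$ with values in $\cS^4$.
\end{theorem}

\begin{proof}
By (\ref{fix}) and (\ref{mv}), $\Delta^x_rw=\iota w+\sR\sJ_{(r)}\Delta^x_rw$, where $\sJ_{(r)}$ is the average of $\sJ_t(\,\cdot\,;\Theta^\xi)$ along the segment from $\Theta^x$ to $\Theta^{x+rw}$. By (\ref{norms}), this linear equation has a unique solution in $\cS^2$ and has a solution in $\cS^4\subset\cS^2$. So $\Delta^x_rw\in\cS^4$. The segment shrinks to $\Theta^x$ in $\cS^2$, so $\sR\sJ_{(r)}\to\sR\sJ^x$ strongly on $\cS^4$ by Lemma \ref{cont}. Now (\ref{res}) gives the convergence, and in the same way the continuity. Finally $\nn{D^xw}_4\le2|w|$.
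\end{proof}

Only the increments of $\Theta^x$ belong to $\cS^4$; the process itself need not. To describe the derivative with respect to the measure we define, for $v,w\in\R^d$,
\begin{equation}\label{O}
\begin{aligned}
G^u(v)w&=\sQ_t(\Theta^u;\Theta^\xi;\Theta^v)D^vw,\\
O^\xi(v)w&=(I-\sR\sJ^\xi-\sR\sQ^\xi)^{-1}\sR\,G^\xi(v)w,\\
O^x(v)w&=(I-\sR\sJ^x)^{-1}\sR\big(G^x(v)w+\sQ^xO^\xi(v)w\big).
\end{aligned}
\end{equation}

\begin{theorem}\label{dmu}
The matrix $\pi O^x(v)$ depends on $\xi$ only through $\mu=P_\xi$. The resulting function $\partial_\mu V(t,x,\mu,v):=\pi O^x(v)$ is bounded and continuous, and $V$ satisfies {\rm(\ref{lions})} with it.
\end{theorem}

\begin{proof}
By Lemma \ref{cont}, Theorem \ref{dx}, (\ref{norms}) and (\ref{res}), the matrix $\Gamma(t,x,\xi,v):=\pi O^x(v)$ is bounded and continuous in $(t,x,\xi,v)$.

\emph{Step 1.} Let $\xi=\sum_i\one_{A_i}x_i$ and $\eta=\sum_i\one_{A_i}w_i$ for a finite partition $(A_i)\subset\cF_0$, and put $p_i=P(A_i)$. By (\ref{mv}), the quotients $\dot\Theta^\xi_r=r^{-1}(\Theta^{t,\xi+r\eta}-\Theta^{t,\xi})$ and $\dot\Theta^x_r=r^{-1}(\Theta^{t,x,\xi+r\eta}-\Theta^{t,x,\xi})$ satisfy
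\[
\dot\Theta_r^\xi=\iota\eta+\sR(\sJ^\xi_{(r)}+\sQ^\xi_{(r)})\dot\Theta_r^\xi,\qquad
\dot\Theta_r^x=\sR\sJ^x_{(r)}\dot\Theta_r^x+\sR\sQ^x_{(r)}\dot\Theta_r^\xi .
\]
Here $\sJ^u_{(r)}$ and $\sQ^u_{(r)}$ are averages along segments. They converge strongly to $\sJ^u$ and $\sQ^u$, and averaging preserves (\ref{norms}). By (\ref{res}), the quotients converge in $\cS^2$ to
\[
\dot\Theta^\xi=(I-\sR\sJ^\xi-\sR\sQ^\xi)^{-1}\iota\eta,\qquad\dot\Theta^x=(I-\sR\sJ^x)^{-1}\sR\sQ^x\dot\Theta^\xi .
\]
Put $\Xi=\sum_i\one_{A_i}D^{x_i}w_i$. By (\ref{local}), $\Xi=\iota\eta+\sR\sJ^\xi\Xi$. Each pair $(\Theta^{x_i},D^{x_i}w_i)$ is independent of $\cF_0$, so that $\sQ^u\Xi=\sum_ip_iG^u(x_i)w_i$. It follows that
\[
\dot\Theta^\xi-\Xi=(I-\sR\sJ^\xi-\sR\sQ^\xi)^{-1}\sR\sQ^\xi\Xi=\sum_ip_iO^\xi(x_i)w_i,
\]
and then $\dot\Theta^x=\sum_ip_iO^x(x_i)w_i$. Applying $\pi$, we obtain
\begin{equation}\label{dr}
\frac d{dr}V(t,x,P_{\xi+r\eta})\Big|_{r=0}=E\big[\Gamma(t,x,\xi,v)|_{v=\xi}\ \eta\big].
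\end{equation}

\emph{Step 2.} Let $\xi$ be finitely valued with $P(\xi=v)>0$. Taking $\eta=w\one_{\{\xi=v\}}$ in (\ref{dr}) shows that $\Gamma(t,x,\xi,v)$ is determined by the law of $\xi$. Now let $\xi,\xi'$ have the same law, and let $v$ be arbitrary. Approximate $\xi,\xi'$ by finitely valued $g_n(\xi),g_n(\xi')$. In one level set of $g_n(\xi)$ and in the corresponding one of $g_n(\xi')$, choose subsets in $\cF_0$ of the same small positive probability, and change the value there to $v$. The new variables have the same law, have an atom at $v$, and converge to $\xi,\xi'$ in $L^2$. By continuity, $\Gamma(t,x,\xi,v)=\Gamma(t,x,\xi',v)$.

Thus $\partial_\mu V$ is well defined, bounded and continuous. Integrating (\ref{dr}) along a segment gives (\ref{lions}) for finitely valued variables. Both sides of (\ref{lions}) are continuous in $L^2$, so it holds in general.
\end{proof}

\section{Second order derivatives}

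\begin{theorem}\label{d2}
Assume {\rm(H4.1)} and $T\le\delta(L,\ell)$. Then $V$ is of class $\cC^2$ on $[0,T]$.
\end{theorem}

\begin{proof}
\emph{Step 1. The derivative $\partial^2_xV$.} Fix $w,w'\in\R^d$ and put $\Theta_{\rho,r}=\Theta^x+\rho(\Theta^{x+rw'}-\Theta^x)$. Subtract the equations $D^xw=\iota w+\sR\sJ^xD^xw$ at the points $x+rw'$ and $x$, and apply the mean value formula to $\partial_\theta\varphi$. This gives
\[
\frac{D^{x+rw'}w-D^xw}r=(I-\sR\sJ^x)^{-1}\sR\int_0^1\sJ^{(2)}_t(\Theta_{\rho,r};\Theta^\xi)\big(\Delta^x_rw',D^{x+rw'}w\big)d\rho .
\]
By Theorem \ref{dx}, both arguments of the bilinear map converge in $\cS^4$. By Lemma \ref{cont}, the quotient converges in $\cS^2$ to
\[
D^x_2(w',w):=(I-\sR\sJ^x)^{-1}\sR\,\sJ^{(2)}_t(\Theta^x;\Theta^\xi)(D^xw',D^xw).
\]
This limit is bounded and continuous in $(t,x,\xi)$, by Lemma \ref{cont} and (\ref{res}). Hence $\partial_xV=\pi D^x$ and $\partial^2_xV=\pi D^x_2$ exist and are bounded and continuous.

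\emph{Step 2. The derivative $\partial_v\partial_\mu V$.} In (\ref{O}), $O^x(v)$ is the image of $(G^\xi(v),G^x(v))$ under a bounded linear operator which does not depend on $v$. This operator is uniformly bounded and strongly continuous in $(t,x,\xi)$. It therefore suffices to differentiate $G^u(v)$ in $\cI^2$. With $\Theta_{\rho,r}=\Theta^v+\rho(\Theta^{v+rw'}-\Theta^v)$,
\begin{align*}
\frac{G^u(v+rw')w-G^u(v)w}r={}&\sQ_t(\Theta^u;\Theta^\xi;\Theta^v)\frac{D^{v+rw'}w-D^vw}r\\
&+\int_0^1\sQ^{(2)}_t(\Theta^u;\Theta^\xi;\Theta_{\rho,r})\big(\Delta^v_rw',D^{v+rw'}w\big)d\rho .
\end{align*}
By Step 1, Theorem \ref{dx} and Lemma \ref{cont}, this converges in $\cI^2$ to
\[
\sQ_t(\Theta^u;\Theta^\xi;\Theta^v)D^v_2(w',w)+\sQ^{(2)}_t(\Theta^u;\Theta^\xi;\Theta^v)(D^vw',D^vw),
\]
which is bounded and continuous in $(t,x,\xi,v)$. Together with Theorem \ref{dmu}, this proves the assertion.
\end{proof}

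\section{Related integral-PDEs of mean-field type}

The horizon $T$ is now arbitrary. Let $U:[\tau,T]\times\R^d\times\cP_2(\R^d)\to\R^m$ be of class $\cC^2$, and let $P_\xi=\mu$. We define successively
\begin{align*}
\Sigma_U(t,x,\mu)&=\Sigma\big(t,x,U(t,x,\mu),P_{(\xi,U(t,\xi,\mu))}\big),\\
\theta_U(t,x,\mu)&=\big(x,\ U(t,x,\mu),\ \cD^{\Sigma_U(t,x,\mu)}[U(t,\cdot,\mu)](x)\big),\\
(b_U,f_U)(t,x,\mu)&=(b,f)\big(t,\theta_U(t,x,\mu),P_{\theta_U(t,\xi,\mu)}\big).
\end{align*}
Under (H3.1) these maps are continuous and bounded by $C(1+|x|+W_2(\mu,\delta_0))$. For the law arguments, continuity follows by realizing a convergent sequence of measures in $L^2$ and using Vitali's theorem. Moreover, $\Sigma_U$ is Lipschitz in $(x,\mu)$.

The integral-PDE associated with (\ref{mf}) is
\begin{equation}\label{pde}
\left\{\begin{aligned}
&\partial_tU(t,x,\mu)+\Lambda^{(b_U,\Sigma_U)(t,x,\mu)}[\partial_xU(t,\cdot,\mu)](x)+f_U(t,x,\mu)\\
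&\qquad+\int_{\R^d}\Lambda^{(b_U,\Sigma_U)(t,v,\mu)}[\partial_\mu U(t,x,\mu,\cdot)](v)\,\mu(dv)=0,\\
&U(T,x,\mu)=\Phi(x,\mu).
\end{aligned}\right.
\end{equation}
A \emph{classical solution on $[\tau,T]$} is a function of class $\cC^{1,2}$ on $[\tau,T]$ which satisfies (\ref{pde}) at every point.

\begin{proposition}\label{verif}
Assume {\rm(H3.1)}, and let $U$ be a classical solution on $[\tau,T]$. For all $t\in[\tau,T]$ and $\xi,\chi\in L^2(\cF_t;\R^d)$, the systems {\rm(\ref{mf})} and {\rm(\ref{tag})} have unique solutions. With $\mu_s=P_{X_s^{t,\xi}}$ they satisfy
\begin{equation}\label{rep}
\Theta^{t,\xi}_s=\theta_U(s,X^{t,\xi}_s,\mu_s),\qquad\Theta^{t,\chi,\xi}_s=\theta_U(s,X^{t,\chi,\xi}_s,\mu_s),
\end{equation}
for all $s$ in the $Y$-component, and $ds\,dP$-a.e.\ in the $\zeta$-component. In particular $U(t,x,P_\xi)=Y_t^{t,x,\xi}$, so there is at most one classical solution.
\end{proposition}

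\begin{proof}
We call \emph{modified system} the system obtained by replacing $\Sigma$ by $\Sigma_U(s,X_s,P_{X_s})$, while $b$ and $f$ are left unchanged. It satisfies (H3.1). Choose a partition $t=t_0<\dots<t_n=T$ so fine that, on each $[t_i,t_{i+1}]$ and with terminal function $U(t_{i+1},\cdot,\cdot)$, Section 3 applies to both the original and the modified system.

Let $\Theta$ solve the modified version of (\ref{mf}) on $[t_i,t_{i+1}]$, with any square integrable initial value. Put $\mu_s=P_{X_s}$ and $\widehat\Theta_s=(X_s,\widehat Y_s,\widehat\zeta_s)=\theta_U(s,X_s,\mu_s)$, and let
\[
\Delta b_s=b(s,\Theta_s,P_{\Theta_s})-b(s,\widehat\Theta_s,P_{\widehat\Theta_s}).
\]
The noise coefficient of $X$ is exactly the one in (\ref{pde}). Hence Theorem \ref{ito} and (\ref{pde}) give
\[
d\widehat Y_s=\Big\{-f(s,\widehat\Theta_s,P_{\widehat\Theta_s})+\partial_xU(s,X_s,\mu_s)\Delta b_s+\wt E\big[\partial_\mu U(s,X_s,\mu_s,\wt X_s)\wt{\Delta b}_s\big]\Big\}ds+\widehat\zeta_sdM_s .
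\]
So $(\overline Y,\overline\zeta)=(Y-\widehat Y,\zeta-\widehat\zeta)$ solves a BSDE with terminal value $0$, whose driver has $L^2(\Omega)$ norm at most $C(\|\overline Y_s\|_2+\|\overline\zeta_s\|_2)$. It\^o's formula for $|\overline Y|^2$ yields
\[
\|\overline Y_s\|_2^2+\frac12\int_s^{t_{i+1}}\|\overline\zeta_r\|^2_2\,dr\le C\int_s^{t_{i+1}}\|\overline Y_r\|_2^2\,dr .
\]
By Gronwall's lemma, $\Theta=\widehat\Theta$. Then $\Sigma_U(s,X_s,\mu_s)=\Sigma(s,\Theta_s,P_{\Theta_s})$, and $\Theta$ is the unique solution of the original system on this interval.

Concatenating these solutions forward in time gives a solution on $[t,T]$ which satisfies (\ref{rep}). For any solution on $[t,T]$, backward induction shows that $Y_{t_i}=U(t_i,X_{t_i},P_{X_{t_i}})$ for all $i$. Forward induction then shows that it is the solution just constructed.

The argument for (\ref{tag}) is the same. Theorem \ref{ito} is applied with $X'=X^{t,\xi}$, whose drift is now known to be $b_U(s,X^{t,\xi}_s,\mu_s)$, so that the term containing $\partial_\mu U$ disappears.
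\end{proof}

\begin{proposition}\label{short}
Assume {\rm(H4.1)}, $\Lip(\Phi)\le\ell$ and $T\le\delta(L,\ell)$. Then $V$ is a classical solution on $[0,T]$.
\end{proposition}

\begin{proof}
By Theorem \ref{d2}, $V$ is of class $\cC^2$, and clearly $V(T,\cdot,\cdot)=\Phi$.

\emph{Step 1. Identification of $\zeta$.} As in \cite[Lemma 10.2]{Li}, we use partitions. Let $\Theta=\Theta^{t,\chi,\xi}$ and $\mu_s=P_{X_s^{t,\xi}}$. Write $b_s,\Sigma_s,f_s$ for the coefficients along $\Theta$, and $b'_s,\Sigma'_s$ for those along $\Theta^{t,\xi}$. By (\ref{flow}), $\Sigma_s=\Sigma_V(s,X_s,\mu_s)$.

Let $(t_i)$ be the uniform partition of $[t,T]$ into $n$ intervals. Apply Theorem \ref{ito} on $[t_i,t_{i+1}]$ to the time independent function $V(t_{i+1},\cdot,\cdot)$, and subtract the backward equation. By (\ref{flow}),
\begin{equation}\label{step}
V(t_i,X_{t_i},\mu_{t_i})-V(t_{i+1},X_{t_i},\mu_{t_i})=\int_{t_i}^{t_{i+1}}\gamma^n_sds+\int_{t_i}^{t_{i+1}}(\zeta^n_s-\zeta_s)dM_s,
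\end{equation}
where $\zeta^n_s=\cD^{\Sigma_s}[V(t_{i+1},\cdot,\mu_s)](X_s)$ and
\[
\gamma^n_s=f_s+\Lambda^{b_s,\Sigma_s}[\partial_xV(t_{i+1},\cdot,\mu_s)](X_s)+\wt E\,\Lambda^{\wt b'_s,\wt\Sigma'_s}[\partial_\mu V(t_{i+1},X_s,\mu_s,\cdot)](\wt X^{t,\xi}_s).
\]
By the bounds for (\ref{ops}), $|\gamma^n|\le g$ for an adapted process $g\in L^1(ds\,dP)$ which does not depend on $n$. Put $\Gamma_i=\int_{t_i}^{t_{i+1}}\gamma^n_sds$. The left-hand side of (\ref{step}) is $\cF_{t_i}$-measurable, so
\[
\int_t^T(\zeta_s-\zeta^n_s)dM_s=\sum_i\big(\Gamma_i-E[\Gamma_i\,|\,\cF_{t_i}]\big).
\]
Split $\gamma^n$ according to whether $g\le c$ or $g>c$, and use the orthogonality of martingale differences for the first part. The $L^1$ norm of the sum is at most $cTn^{-1/2}+2E\int_t^Tg_s\one_{\{g_s>c\}}ds$. Letting $n\to\infty$ and then $c\to\infty$, we see that it tends to $0$.

On the other hand, $\zeta^n_s\to\cD^{\Sigma_s}[V(s,\cdot,\mu_s)](X_s)$ in $L^2(ds\,dP)$ by dominated convergence. By It\^o's isometry, this limit equals $\zeta$. Thus $\Theta_s=\theta_V(s,X_s,\mu_s)$ a.e., and taking $\chi=\xi$ gives the same for $\Theta^{t,\xi}$.

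\emph{Step 2. The time derivative.} Define
\begin{align*}
\mathcal H(r,s,x,\mu)={}&f_V(s,x,\mu)+\Lambda^{(b_V,\Sigma_V)(s,x,\mu)}[\partial_xV(r,\cdot,\mu)](x)\\
&+\int_{\R^d}\Lambda^{(b_V,\Sigma_V)(s,v,\mu)}[\partial_\mu V(r,x,\mu,\cdot)](v)\,\mu(dv).
\end{align*}
By the properties of (\ref{ops}) and Vitali's theorem, $\mathcal H$ is continuous and bounded by $C(1+|x|^2+W_2(\mu,\delta_0)^2)$. Write (\ref{step}) for the single interval $[t,r]$ with $\chi=x$, and take expectations. By Step 1,
\[
V(t,x,P_\xi)-V(r,x,P_\xi)=\int_t^rE\big[\mathcal H(r,s,X_s^{t,x,\xi},\mu_s)\big]ds .
\]
As $s\downarrow t$, we have $X_s^{t,x,\xi}\to x$ in $L^2$ and $\mu_s\to P_\xi$. Hence the continuous function $V(\cdot,x,\mu)$ has the right derivative $-\mathcal H(t,t,x,\mu)$. This derivative is continuous in $(t,x,\mu)$, so $V$ is of class $\cC^{1,2}$ and solves (\ref{pde}).
\end{proof}

We can now prove the main result.

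\begin{theorem}\label{main}
Assume {\rm(H4.1)}, and let $\tau\in[0,T)$. The following statements are equivalent.

{\rm(i)} There is a constant $\ell$ such that, for every $t\in[\tau,T]$, any two solutions $\Theta,\Theta'$ of {\rm(\ref{mf})} on $[t,T]$, with initial values $\xi,\xi'\in L^2(\cF_t;\R^d)$, satisfy
\[
\|Y_t-Y'_t\|_2\le\ell\,\|\xi-\xi'\|_2 .
\]

{\rm(ii)} The integral-PDE {\rm(\ref{pde})} has a classical solution $V$ on $[\tau,T]$.

\noindent In this case the classical solution is unique, the systems {\rm(\ref{mf})} and {\rm(\ref{tag})} are uniquely solvable for all $t\in[\tau,T]$, we have $V(t,x,P_\xi)=Y_t^{t,x,\xi}$, and the representation {\rm(\ref{rep})} holds with $U=V$.
\end{theorem}

Note that (i) is only an a priori estimate: it does not assume that solutions exist.

\begin{proof}
If (ii) holds, Proposition \ref{verif} gives the final assertions, and (i) with $\ell=\sup|\partial_xV|+\sup|\partial_\mu V|$.

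Assume (i), and put $\delta=\delta(L,\ell)$. Taking $t=T$ shows that $\Lip(\Phi)\le\ell$. Proposition \ref{short}, after a shift of time, gives a classical solution on $[\tau\vee(T-\delta),T]$.

Suppose that a classical solution $V$ is known on $[s,T]$, with $s>\tau$. By Proposition \ref{verif}, (\ref{mf}) is solvable on $[s,T]$ and $Y_s^{s,\xi}=V(s,\xi,P_\xi)$. So (i) gives $\Lip(V(s,\cdot,\cdot))\le\ell$. Since $V(s,\cdot,\cdot)$ is of class $\cC^2$, Proposition \ref{short} applies with this terminal function and the same $\delta$. It provides a classical solution on $[\tau\vee(s-\delta),s]$. At time $s$ the two pieces have the same derivatives in $x$ and $\mu$, by Lemma \ref{atoms}(ii), and hence the same time derivative, by (\ref{pde}). They therefore form a classical solution on $[\tau\vee(s-\delta),T]$. After finitely many steps we reach $\tau$.
\end{proof}

\begin{corollary}\label{blow}
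Assume {\rm(H4.1)}. Either {\rm(\ref{pde})} has a classical solution on $[0,T]$, or there is $t_*\in[0,T)$ such that it has one on $[\tau,T]$ for every $\tau\in(t_*,T)$, and $\Lip(V(t,\cdot,\cdot))\to\infty$ as $t\downarrow t_*$.
\end{corollary}

\begin{proof}
Let $t_*$ be the infimum of those $\tau$ for which there is a classical solution on $[\tau,T]$. By Proposition \ref{short}, $t_*<T$. If $\Lip(V(t_n,\cdot,\cdot))\le\ell$ along a sequence $t_n\downarrow t_*$, the preceding proof extends $V$ to $[0\vee(t_n-\delta(L,\ell)),T]$. This is possible for all $n$ only if $t_*=0$ and there is a classical solution on $[0,T]$.
\end{proof}

To verify (i) we use the monotonicity method of Peng and Wu \cite{PW}. For square integrable $\HH$-valued random variables $\Theta,\Theta'$, let $\Delta$ denote the difference between a quantity evaluated at $(\Theta,P_\Theta)$ and at $(\Theta',P_{\Theta'})$. Given a matrix $\mathbf G\in\R^{m\times d}$, put
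\[
\mathfrak m=E\big[\langle\mathbf G\Delta X,\Delta f\rangle-\langle\mathbf G\Delta b,\Delta Y\rangle-\langle\mathbf G\Delta\Sigma,\Delta\zeta\rangle\big],\qquad\mathfrak n=E\langle\mathbf G\Delta X,\Delta\Phi\rangle .
\]

\begin{corollary}\label{global}
Assume {\rm(H4.1)}. Suppose that, for some $\mathbf G$ and $\kappa>0$, one of the following conditions holds for all $t,\Theta,\Theta'$:

{\rm(a)} $\mathfrak m\ge0$, $\mathfrak n\ge0$ and $E|\Delta b|^2+E|\Delta\Sigma|^2\le\kappa(\mathfrak m+E|\Delta X|^2)$;

{\rm(b)} $E|\Delta X|^2\le\kappa\mathfrak m$ and $E|\Delta X|^2\le\kappa\mathfrak n$.

\noindent Then {\rm(\ref{pde})} has a unique classical solution on $[0,T]$, however large $T$ is. This is so in particular if $b$ and $\Sigma$ depend only on $t$, $X$ and the law of $X$.
\end{corollary}

\begin{proof}
Take two solutions on $[t,T]$. It\^o's formula for $\langle\mathbf G\Delta X,\Delta Y\rangle$ gives
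\[
\mathfrak n_T+\int_t^T\mathfrak m_sds=E\langle\mathbf G\Delta\xi,\Delta Y_t\rangle\le|\mathbf G|\,\|\Delta\xi\|_2\|\Delta Y_t\|_2 .
\]
We deduce, under (b) directly and under (a) by Gronwall's lemma for the forward equation, that
\[
\|\Delta X_T\|_2^2+\int_t^T\|\Delta X_s\|^2_2\,ds\le C\big(\|\Delta\xi\|_2^2+\|\Delta\xi\|_2\|\Delta Y_t\|_2\big).
\]
It\^o's formula for $|\Delta Y|^2$ and Gronwall's lemma bound $\|\Delta Y_t\|_2^2$ by a constant times the left-hand side. Young's inequality now gives Theorem \ref{main}(i). In the decoupled case, (a) holds with $\mathbf G=0$.
\end{proof}

Condition (b) is what the monotonicity condition of \cite{FG} becomes when $\Sigma$ involves neither $\zeta$ nor its law.

\begin{remark}\label{remLi}
The setting of \cite[Theorem 9.2]{Li} is the decoupled case with $m=1$, in which $f$ depends on $H$ through $\int_KH(e)l(e)\lambda(de)$ with $|l(e)|\le C(1\wedge|e|)$. There the function $1\wedge|e|$ belongs to $L^2(\lambda)\cap L^4(\lambda)$. By dominated convergence, the assumptions (H7.1) and (H8.1) of \cite{Li} imply our (H4.1), and (\ref{pde}) is the equation studied there.

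In the arXiv version of \cite{Li}, the class in which uniqueness is stated carries no restriction on the growth in $x$. Some restriction is needed: for $\sigma=1$ and $b=\beta=f=\Phi=0$, that class contains Tychonoff's nonzero solution of the heat equation with zero data \cite{Ty}. Our restriction is the boundedness of the derivatives in Definition \ref{class}.
\end{remark}

\section{Sharpness of the assumptions}

In all the examples below, (\ref{mf}) is uniquely solvable and statement (i) of Theorem \ref{main} holds with $\tau=0$. Coefficients which are not mentioned are zero.

\begin{example}[The class $\cC^2$ cannot be enlarged]
Let the state be $(x^1,u)$, where $u$ is constant in time. Let $g$ be a Lipschitz function of $u$ and of its law, with $1\le g\le2$. The following decoupled systems can be solved explicitly; in the last one $\lambda$ is a unit point mass.
\[
\begin{array}{ll}
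\Phi=g:&V=g,\\
f=g:&V=(T-t)g,\\
b^1=g,\ \Phi=x^1:&V=x^1+(T-t)g,\\
\sigma^1=g,\ \Phi=\cos x^1:&V=\cos x^1\,\exp(-(T-t)g^2/2),\\
\beta^1=g,\ \Phi=\cos x^1:&V=\operatorname{Re}\exp\big(ix^1+(T-t)(\exp(ig)-1-ig)\big).
\end{array}
\]
In each case, for $t<T$, $g$ is a smooth function of the values of $V$ at $x^1=0$ and $x^1=\pi/2$. So $V$ is of class $\cC^2$ only if $g$ is.
\end{example}

\begin{example}[The exponent $4$ is optimal]
Let $d=m=1$, and let $\lambda$ be Lebesgue measure on $K=(0,1)$. Put
\[
\gamma(e)=e^{-1/4},\qquad l(e)=\frac{e^{-1/2}}{1+|\log e|},\qquad e\in K,
\]
and take $\beta=x\gamma$, $f=\int_KHl\,d\lambda$ and $\Phi(x)=\sqrt{1+x^2}-1$. We have $l\in L^2(\lambda)$, and $\gamma\in L^q(\lambda)$ for every $q<4$. Thus (H4.1) holds with $L^q(\lambda)$ in place of $L^4(\lambda)$. The system is decoupled and Lipschitz.

For $g\in\{\gamma,l\}$ let $\mathcal E(g)=\exp(-(T-t)\int_Kg\,d\lambda)\prod_j(1+g(e_j))$, where the $e_j$ are the marks of $N$ in $(t,T]$. Solving the two linear equations gives
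\[
V(t,x)=E\big[\mathcal E(l)\,\Phi(x\,\mathcal E(\gamma))\big].
\]
This function is even and vanishes at $0$. By Fatou's lemma, keeping only the event that there is exactly one jump, we get for $t<T$ and some $c>0$
\[
\liminf_{x\to0}\frac{V(t,x)}{x^2}\ge\frac12E\big[\mathcal E(l)\mathcal E(\gamma)^2\big]\ge c\int_Kl\gamma^2\,d\lambda=\infty .
\]
So $V(t,\cdot)$ is not twice differentiable at $0$. By Proposition \ref{verif}, there is no classical solution on any interval $[\tau,T]$.
\end{example}

The last two examples show that Theorem \ref{main} does not extend to a volatility which depends on $Z$. They have smooth coefficients with bounded derivatives, one Brownian motion, no jumps and no mean-field term.

\begin{example}[Loss of differentiability]
Let the state be $(x^1,u)$ with $u$ constant in time, let $m=2$, and consider
\[
dX^1_s=(\arctan Z^1_s+u-s)\,dB_s,\qquad\Phi=(x^1,0),\qquad f=(0,z^1).
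\]
The martingale $Y^1-X^1$ vanishes at time $T$. Hence $Y^1=X^1$ and $Z^1_s-\arctan Z^1_s=u-s$. Let $\psi$ be the inverse of the increasing bijection $z\mapsto z-\arctan z$. The solution is unique, with $Z^1_s=\psi(u-s)$, and
\[
V^1=x^1,\qquad V^2=\int_t^T\psi(u-s)\,ds,\qquad\partial_uV^2=\psi(u-t)-\psi(u-T).
\]
Since $|\psi(r)-r|\le\pi/2$, the field $V$ is Lipschitz and (i) holds. But $\psi(r)\sim(3r)^{1/3}$ as $r\to0$. So for every $t<T$, $V^2$ is not twice differentiable at $u=t$.
\end{example}

In this example the algebraic equation for $Z$ degenerates. The next one shows that a weak coupling and a short horizon do not restore the theorem either.

\begin{example}[Unbounded second order derivatives]
Let the state be $(x^1,x^2,a,u)$ with $a,u$ constant in time. Let $m=3$, $\varepsilon>0$ and $g(z)=\sqrt{1+|z|^2}-1$, and consider
\begin{gather*}
dX^1_s=a\,dB_s,\qquad dX^2_s=\big(a+\varepsilon g(Z^1_s,Z^2_s)\big)dB_s,\\
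\Phi=(\sin u\cos x^1,\ \sin u\sin x^1,\ \cos x^2).
\end{gather*}
The system is triangular: one solves successively for $X^1$, for $(Y^1,Y^2)$, for $X^2$ and for $Y^3$. The standard Lipschitz estimates give (i). The quantity $|(Z^1_s,Z^2_s)|^2=a^2\sin^2u\,\exp(-a^2(T-s))$ is deterministic, and so
\[
V^3=\cos x^2\,\exp\Big(-\frac12\int_t^T\big(a+\varepsilon g(Z^1_s,Z^2_s)\big)^2ds\Big).
\]
At $x^2=u=0$ we find
\[
\partial^2_uV^3=-\varepsilon a\,\exp\big(-a^2(T-t)/2\big)\big(1-\exp(-a^2(T-t))\big).
\]
This is unbounded along $T-t=a^{-2}$, $a\to\infty$. Hence, for every $\varepsilon>0$ and $\tau<T$, the field $V$ is not of class $\cC^2$ on $[\tau,T]$.
\end{example}

We do not know whether the equivalence holds for a \emph{bounded} $\Sigma$ depending on $\zeta$ when, in addition, the algebraic equation for $\zeta$ is uniformly nondegenerate.

\section{Appendix: the proof of Theorem \ref{ito}}

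\emph{Step 1.} Let $\varphi=F(t,x,\cdot)$ for fixed $(t,x)$. For $r<r'$ put $\xi=X'_r$, $\xi'=X'_{r'}$ and $m_u=(1-u)\mu_r+u\mu_{r'}$, $u\in[0,1]$. On an enlarged space, let $\upsilon$ be uniform on $[0,1]$ and independent of $(\xi,\xi')$. Then $\xi_u=\xi+\one_{\{\upsilon<u\}}(\xi'-\xi)$ has the law $m_u$. Formula (\ref{lions}) for $\xi_u$ and $\xi_{u+\varepsilon}$ gives
\[
\varphi(m_{u+\varepsilon})-\varphi(m_u)=\varepsilon\int_0^1E\big[\partial_\mu\varphi\big(m_{u,\varepsilon,\rho},\xi+\rho(\xi'-\xi)\big)(\xi'-\xi)\big]d\rho ,
\]
for measures $m_{u,\varepsilon,\rho}$ with $W_2(m_{u,\varepsilon,\rho},m_u)\le\varepsilon^{1/2}\|\xi'-\xi\|_2$. By Lemma \ref{atoms}(ii), $\partial_\mu\varphi(m_u,\cdot)=\partial\psi_u$ for a function $\psi_u$ with bounded continuous first and second order derivatives. So the continuous function $u\mapsto\varphi(m_u)$ has the continuous right derivative $E[\psi_u(\xi')-\psi_u(\xi)]$. Applying the classical It\^o formula to $\psi_u(X')$ and integrating in $u$, we obtain
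\begin{equation}\label{mix}
F(t,x,\mu_{r'})-F(t,x,\mu_r)=\int_r^{r'}\!\!\int_0^1\wt E\,\Lambda^{\wt a'_s,\wt S'_s}[\partial_\mu F(t,x,m_u,\cdot)](\wt X'_s)\,du\,ds .
\end{equation}
This is a deterministic identity, valid for all $(t,x)$.

\emph{Step 2.} Along a partition $(t_i)$, we write the increment of $F(s,X_s,\mu_s)$ over $[t_i,t_{i+1}]$ as the sum of
\begin{gather*}
F(t_{i+1},X_{t_{i+1}},\mu_{t_{i+1}})-F(t_i,X_{t_{i+1}},\mu_{t_{i+1}}),\qquad F(t_i,X_{t_{i+1}},\mu_{t_{i+1}})-F(t_i,X_{t_{i+1}},\mu_{t_i}),\\
F(t_i,X_{t_{i+1}},\mu_{t_i})-F(t_i,X_{t_i},\mu_{t_i}).
\end{gather*}
The first term is an integral of $\partial_tF$. The second is given by (\ref{mix}), and the third by the classical It\^o formula for $F(t_i,\cdot,\mu_{t_i})$. We sum over $i$ and let the mesh tend to $0$.

The process $X$ is right-continuous and $s\mapsto\mu_s$ is continuous. By the continuity of $\partial_tF$ and of the expressions (\ref{ops}), all integrands converge to those in Theorem \ref{ito}. For almost every path, the first integrand is bounded, because the path and $\{\mu_s\}$ lie in compact sets. The second is dominated by $C(|\wt a'_s|+|\wt S'_s|^2)$. In the third term the drift is dominated by $C(|a_s|+|S_s|^2)$, and the stochastic integrand by $C|S_s|$. Dominated convergence and It\^o's isometry complete the proof.\qed

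\end{document}
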